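# Exponentially long-lived random-phase solitons in instantaneous nonlocal media

Claude

*Autonomous unpublished manuscript*

We prove that a medium with an instantaneous Gaussian nonlocal response supports random-phase solitons, with any number of modes, that stay stationary over distances exponentially large in a power of the nonlocality range. No parabolic approximation is made. We also show that the known criterion for such solitons, constant transverse momentum, ceases to be sufficient at long distances, and we find the selection rule and stability conditions that replace it.

Incoherent solitons were first observed and explained in slow media, which respond only to the time-averaged intensity [1,2]. Cohen, Buljan, Schwartz, Fleischer and Segev [3] predicted that a fast medium can support them too, if its response is so wide that it smooths out the speckles. They argued that each instantaneous frame of the beam is trapped in a parabolic waveguide, and that the averaged beam is a soliton if all frames have the same transverse momentum. Otherwise the beam broadens by "statistical nonlinear diffraction". For a superposition of guided modes with random phases, their criterion excludes neighboring modes. Incoherent solitons in effectively instantaneous media were later observed [4].

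This picture rests on the parabolic model of Snyder and Mitchell [5] and on simulations. For a response of range $\sigma$, the neglected terms accumulate over distances of order $\sigma^2$. Later work includes a formal Vlasov theory of random waves [6], periodic coherent solitons [7], anharmonic corrections to single modes [8], and numerical stability studies of vector solitons, whose components do not interfere [9]. The closest rigorous results known to us justify the parabolic model over distances that grow at most logarithmically with $\sigma$ [10]. Exponential stability times are known for small-amplitude waves in a periodic box [11], but a self-trapped beam is strongly nonlinear and can radiate.

Here we treat the full nonlocal equation. Our main result, statement (IV) below, gives *random-phase solitons with any number of modes and any prescribed modal powers that are stationary, to exponential accuracy, over distances $\exp(\sigma^\delta)$, with $\delta>0$*. Their modes are even, and are spaced by a small power of $\sigma$. Three further results explain these choices. Every narrow frame remains trapped forever, apart from a small fraction of its power (I). Stationarity over distances of order $\sigma^2$ requires more than the criterion of [3], and the soliton of modes 0 and 2 presented there does not have it (II). Well-separated modes are unstable to parity breaking unless one of them dominates (III).

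As in [3], the field obeys $i\Psi_z+\Psi_{xx}+(R*|\Psi|^2)\Psi=0$, with $R=e^{-x^2/\sigma^2}/(\sqrt\pi\sigma)$. Time averages are averages $\mathbb E$ over frames. For a beam of power $P$, put $\ell^4=\sqrt\pi\sigma^3/P$. We measure $x$ in units of $\ell$ and $z$ in units of $\ell^2/2$, normalize the power to one, and remove a global phase. This gives

$$
iu_z=-\tfrac12u_{xx}+(W*|u|^2)u,\qquad W(x)=\frac{1-e^{-\varepsilon^2x^2}}{2\varepsilon^2}=\frac{x^2}{2}-\frac{\varepsilon^2x^4}{4}+O(\varepsilon^4x^6),\tag{1}
$$

where $\varepsilon=\ell/\sigma$. Since $W$ is smooth and bounded, solutions exist for all $z$. We write $\|\cdot\|$ for the $L^2$ norm and $\langle B\rangle$ for the expectation of an operator $B$ in one frame. Let $a=(x+\partial_x)/\sqrt2$, $\hat n=a^\dagger a$ and $h=\hat n+\frac12$. The Hermite–Gauss eigenfunctions of $h$ are denoted $e_n$.

We begin with a single smooth, localized frame. Let $\bar k$ be its mean momentum, and let $\mathcal E$ be half the sum of its position and momentum variances at $z=0$.

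**(I)** *If $\varepsilon^2\mathcal E\le1/200$, the frame has a center $X(z)$ such that, for all $z$ and $r>0$, the power farther than $r$ from $X$ is at most $4\mathcal E(r^{-2}+\varepsilon^2)$, and $|X_z-\bar k|\le7\varepsilon\mathcal E$.*

By Galilean invariance we may take $\langle x\rangle=\bar k=0$. Put $V=W*|u|^2$. The conserved energy $\frac12\|u_x\|^2+\frac12\int V|u|^2$ is at most $\mathcal E$, because $W\le x^2/2$. Hence $\|u_x\|^2\le2\mathcal E$ and $\min V\le2\mathcal E$ for all $z$. Let $X$ minimize $V$. The power beyond distance $r$ is at most $V(X)/W(r)$, and $(1-e^{-t})^{-1}\le1+1/t$ gives the first bound.

For the second bound we use the elementary inequalities
$$W(x+y)\le2W(x)+2W(y),\qquad 0\le1-W''\le\min(\tfrac32,6\varepsilon^2W).$$
For two minimizers, the first gives $W(X-\tilde X)\le8\mathcal E$, and then $V\le20\mathcal E$ between them. There $V''\ge1-120\varepsilon^2\mathcal E>0$. So $X$ is unique and nondegenerate, hence differentiable. The current $J=\mathrm{Im}(\bar uu_x)$ has zero integral. Differentiating $V'(X)=0$ and using the continuity equation, we find
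$$(1-12\varepsilon^2\mathcal E)|X_z|\le|((1-W'')*J)(X)|\le(18\varepsilon^2\mathcal E)^{1/2}\|u_x\|\le6\varepsilon\mathcal E .$$
This proves (I). It confirms the law of statistical nonlinear diffraction [3] at arbitrarily large distances: the averaged far field follows the distribution of $\bar k$, up to an angle $7\varepsilon\mathcal E$ and a power fraction $4\varepsilon^2\mathcal E$.

We now turn to the averaged beam. Take a fixed set $S$ of $M$ mode indices, with powers $p_m>0$ summing to one and independent uniform phases $\theta_m$:

$$u(x,0)=\sum_{m\in S}\sqrt{p_m}\,e^{i\theta_m}e_m(x).\tag{2}$$

**(II)** *Let $u(0)$ be a normalized finite sum of the $e_n$ with $\langle a\rangle=0$, and put $s=3\varepsilon^2z/8$. As $\varepsilon\to0$, the field $e^{izh}u(z)$ converges in $L^2$, up to a global phase and uniformly for bounded $s$, to the solution of*

$$-iv_s=\Big[h^2+4\langle h\rangle h+\big(\langle a^2\rangle a^{\dagger2}-2\langle a\hat n\rangle a^\dagger+\mathrm{h.c.}\big)\Big]v,\qquad v(0)=u(0).\tag{3}$$

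*In this limit, the mean intensity of the beam (2) is stationary if and only if no two indices in $S$ differ by 1 or by 2.*

The derivation is by resonant averaging, as used for local nonlinearities in a harmonic trap [12]. Here the trap is self-induced and has finite depth, so we first need uniform bounds.

Suppose that $\langle|x|^3\rangle\le K$ on an interval of length $O(\varepsilon^{-2})$. Put $U=W*|u|^2-W$. Since $\langle x\rangle=0$ for all $z$, Taylor's formula gives $|U^{(k)}|\le\frac12\langle x^2\rangle\sup|W^{(k+2)}|=O(\varepsilon^k)$. Also $U'(0)=O(\varepsilon^2)$. Therefore
$$|U'|\le C\varepsilon^2\min(1+|x|,\varepsilon^{-1})\le C'\varepsilon^2(1+W)^{1/2}.$$
Let $H_*=1-\frac12\partial_x^2+W$. We have $W'^2\le2W$, and the higher derivatives of $W$ are uniformly bounded. Integration by parts thus shows that $\|H_*^ku\|$ is equivalent to $\sum_{i+j\le2k}\|(1+W)^{i/2}\partial_x^ju\|$, uniformly in $\varepsilon$. From $[H_*,U]=-U'\partial_x-U''/2$ we obtain
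$$\partial_z\|H_*^ku\|\le\|[H_*^k,U]u\|\le C_k\varepsilon^2\|H_*^ku\|.$$
All these norms therefore stay bounded on the interval.

This bounds all derivatives of $u$ and all moments over $|x|\le1/\varepsilon$. It also makes the remaining power smaller than every power of $\varepsilon$. Interpolation in $\partial_z\|x^ku\|\le k\|x^{k-1}u_x\|$ gives the crude bound $\|x^ku\|\le C_k(1+z)^k$. By the Cauchy–Schwarz inequality, the region $|x|>1/\varepsilon$ then contributes negligibly to every moment. Hence $u$ is bounded in every Schwartz seminorm.

Apart from a function of $z$, we may now write
$$W*|u|^2=\tfrac12x^2-\tfrac14\varepsilon^2\big(x^4+6\langle x^2\rangle x^2-4\langle x^3\rangle x\big)+O\big(\varepsilon^4(1+x^6)\big).$$
The rephased fields $e^{izh}u$ are uniformly Lipschitz in $s$, so subsequences converge by the Arzelà–Ascoli theorem. In their equation $x$ becomes $(ae^{-iz}+a^\dagger e^{iz})/\sqrt2$, and oscillating terms drop out by the Riemann–Lebesgue lemma. What survives is
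$$x^4\to\tfrac32(h^2+\tfrac14),\qquad \langle x^2\rangle x^2\to\langle h\rangle h+\tfrac14(\langle a^2\rangle a^{\dagger2}+\mathrm{h.c.}),\qquad \langle x^3\rangle x\to\tfrac34(\langle a\hat n\rangle a^\dagger+\mathrm{h.c.}).$$
This is Eq. (3). Its Schwartz solutions are unique by Gronwall's inequality in $L^2$, since the operator is symmetric and its coefficients are $L^2$-Lipschitz on Schwartz-bounded sets.

On states with $\langle a\rangle=0$, Eq. (3) is generated by the Hamiltonian $\langle h^2\rangle+2\langle h\rangle^2+|\langle a^2\rangle|^2-4\,\mathrm{Re}(\langle a\hat n\rangle\langle a^\dagger\rangle)$, which is invariant under $e^{i\theta h}$. So it conserves $\langle h\rangle$ and $\langle h^2\rangle+|\langle a^2\rangle|^2$, and the latter bounds $\langle|x|^3\rangle$. Choose $K$ above this bound. For small $\varepsilon$, convergence prevents $\langle|x|^3\rangle$ from reaching $K$ at bounded $s$, which removes our supposition.

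Now consider the beam (2). If two indices are neighbors, $\bar k$ has positive variance and the beam broadens by (I). Otherwise $\langle a\rangle=0$. By invariance under $e^{i\theta h}$, the limiting mean intensity is $\sum_nP_n(s)e_n^2$, where $P_n=\mathbb E|\langle e_n,v\rangle|^2$. It determines every $P_n$, because the Fourier transforms of the $e_n^2$ are orthogonal Laguerre functions of $k^2/2$.

If no indices differ by 2 either, Eq. (3) is solved by
$$v=\sum_m\sqrt{p_m}\,e^{i\theta_m+i\kappa_ms}e_m,\qquad \kappa_n=(n+\tfrac12)^2+4\bar h(n+\tfrac12),\qquad \bar h=\sum_mp_m(m+\tfrac12),$$
and the $P_n$ are constant. If some indices do differ by 2, let $m=\max S$. The initial derivative in Eq. (3) gives

$$P_{m+2}(s)=s^2(m+1)(m+2)\,p_m\sum_n(n+1)(n+2)p_np_{n+2}+O(s^3),\tag{4}$$

so the mean intensity changes. This completes the proof of (II).

Next we ask whether the stationary beams are stable. Let the indices be at least $q\ge5$ apart, and consider the equations

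$$F_1(\nu)\equiv\sum_{m\in S}\frac{p_m}{(\nu-m)^2-\frac14}=0,\qquad F_2(\nu)\equiv\nu(\nu+1)\sum_{m\in S}\frac{p_m}{(\nu-m)^2-1}=3.\tag{5}$$

**(III)** *A nonreal root of the equation for $F_j$ gives a linear instability of the stationary solution of Eq. (3), with growth rate $\frac34j\varepsilon^2|\mathrm{Im}\,\nu|$ in $z$. All roots of $F_1$ can be real only if*

$$1-\max_mp_m\le\frac{\pi^2}{12q(q-1)}<0.042.\tag{6}$$

To see this, replace $e_m$ in the stationary solution by $e_m+\alpha_me_{m+j}+\beta_me_{m-j}$, with $\alpha_m,\bar\beta_m\propto\exp[ij(2\nu+1+4\bar h)s]$. For $q\ge5$, products of terms belonging to different $m$ do not enter the averages in Eq. (3) at first order. For $j=1$, with $B=\langle a\hat n\rangle$, the linearized equations give
$$\alpha_m=-\frac{B\sqrt{m+1}}{\nu-m-\frac12},\qquad\bar\beta_m=\frac{B\sqrt m}{\nu-m+\frac12}.$$
Substituting back yields $\langle a\hat n\rangle=B[1-(\nu+\frac12)^2F_1]$ and $\langle a\rangle=-B(\nu+\frac12)F_1$. Both are consistent when $F_1=0$. For $j=2$, with $B=\langle a^2\rangle$,
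$$\alpha_m=\frac{B\sqrt{(m+1)(m+2)}}{4(\nu-m-1)},\qquad\bar\beta_m=-\frac{B\sqrt{m(m-1)}}{4(\nu-m+1)}.$$
Substituting back yields $\langle a^2\rangle=B(F_2-1)/2$, which is consistent when $F_2=3$. The mechanism is analogous to the two-stream instability of plasmas [13].

The function $F_1$ has $2M-2$ roots. A real root must have the form $\nu=m+t$ with $m\in S$ and $|t|<\frac12$, and it must satisfy
$$p_m=\sum_{m'\ne m}p_{m'}\,g_{m'-m}(t),\qquad g_D(t)=\frac{\frac14-t^2}{(D-t)^2-\frac14}=-1+\frac{D(D+1)}{D-t+\frac12}-\frac{D(D-1)}{D-t-\frac12}.$$
For $D\ge2$ we have $g_D''<0$ on this interval, because $(1+1/D)^3>(D+1)/(D-1)$. Negative $D$ follows by reflection. Each interval therefore holds at most two roots, counted with multiplicity. If all roots are real, at least $M-1$ intervals hold one. Sum the displayed equation over these $m$ and use $g_D\le[4|D|(|D|-1)]^{-1}$. Their total power is at most $\sum_{k\ge1}[2kq(kq-1)]^{-1}$, which gives (6).

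We come to the main result. It shows that real roots guarantee a long life in the full equation.

**(IV)** *For each $M\ge2$ there is a constant $A$ with the following property. Let $S$ consist of $M$ indices in $[0,N]$ that are at least $q\ge40$ apart, and let $\varepsilon\le N^{-A}$. Suppose that the roots of each equation in (5) are real, simple and at least $1/N$ apart. Then there are real orthonormal functions $\phi_m$, with $\|\phi_m-e_m\|\le\varepsilon$, and real numbers $E_m$ such that the following holds for every choice of phases. Put*
$$u_\theta(z)=\sum_{m\in S}\sqrt{p_m}\,e^{i\theta_m-iE_mz}\phi_m .$$
*Every solution of Eq. (1) with $\|u(0)-u_\theta(0)\|\le\varepsilon^{2q/5}$ satisfies*

$$\|u(z)-u_\theta(z)\|\le\varepsilon^{q/5}\qquad\text{for }\ 0\le z\le\varepsilon^{2-q/20}.\tag{7}$$

*If all indices have the same parity, and $u(0)$ has that parity, no condition on $F_1$ is needed.*

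Averaging over the phases shows that the mutual coherence function stays within $3\varepsilon^{q/5}$ of $\sum_mp_m\phi_m(x)\phi_m(x')$ in trace norm. The mean intensity obeys the same bound in $L^1$.

For the proof, set
$$\mu=\varepsilon^{2/5},\qquad\eta=\mu^{q/2}=\varepsilon^{q/5},\qquad Z=\varepsilon^2\eta^{-1/4}\ge1.$$
We write $O^*(t)$ for a quantity bounded by $N^Ct$, where $C$ depends only on $M$. A large $A$ makes $O^*(\varepsilon^\gamma)$ small for each fixed $\gamma>0$ that occurs. We construct the modes, bound the linearized evolution, and then control the remaining terms.

*First, the modes.* The Laguerre formula for matrix elements of a displacement operator, together with $|L_l^{(j)}(t)|\le\binom{l+j}{j}e^{t/2}$ for $t\ge0$ [14], gives
$$|\langle e_{l+j},e^{i\sqrt2tx}e_l\rangle|\le|t|^j(l+1)^{j/2}/\sqrt{j!}.$$
Now $e^{-\varepsilon^2(x-y)^2}$ is the mean of $e^{i\sqrt2\varepsilon G(x-y)}$ over a standard normal variable $G$, and the mean of $|G|^j$ is at most $\sqrt{j!}$. Hence, for every integrable $f$,

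$$|\langle e_{l+j},(W*f)e_l\rangle|\le\varepsilon^{-2}\big(\varepsilon\sqrt{l+1}\big)^j\|f\|_1.\tag{8}$$

Let $\Pi$ project onto $e_0,\dots,e_{4N}$. On this space take any real positive semidefinite matrix $\Gamma$ of unit trace that commutes with parity. Put $\rho=\sum\Gamma_{kl}e_ke_l$ and $H=-\frac12\partial_x^2+W*\rho$. Then $\Pi H\Pi=h+\mathrm{const}+Y$, and by Eq. (1) the entries of $Y$ are $O^*(\varepsilon^2)$. Using this for $|k-l|\le3$, and Eq. (8) otherwise, we get
$$\max_k\sum_l\mu^{-|k-l|}|Y_{kl}|=O^*(\varepsilon^{2/5})<\tfrac14 .$$
The eigenvalues $E_n$ of $\Pi H\Pi$ are therefore simple and within $\frac14$ of their unperturbed values. The eigenvectors $\phi_n=e_n+O^*(\varepsilon^2)$ are real and have parity $(-1)^n$. The map $\Gamma\mapsto\sum_mp_m|\phi_m\rangle\langle\phi_m|$ is continuous on a compact convex set. We take a Brouwer fixed point, so that $\rho=\sum_mp_m\phi_m^2$.

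Decay follows from a weighted estimate of Combes–Thomas type [15]. For $k\ne n$, the eigenvalue equation gives $|\langle e_k,\phi_n\rangle|\le2\sum_l|Y_{kl}||\langle e_l,\phi_n\rangle|$. So $\mu^{-|k-n|}|\langle e_k,\phi_n\rangle|$ can attain its maximum only at $k=n$, and $|\langle e_k,\phi_n\rangle|\le\mu^{|k-n|}$.

Complete the basis by setting $\phi_k=e_k$ for $k>4N$. With Eq. (8) we obtain, for $n\le4N$ and all $k$,

$$|\langle\phi_k,(W*f)\phi_n\rangle|=O^*(\varepsilon^{-2}\mu^{|k-n|})\|f\|_1,\qquad\|W*(\phi_k\phi_n)\|_\infty=O^*(\varepsilon^{-2}\mu^{|k-n|}).\tag{9}$$

The second bound is the dual of the first. The same estimates control the residuals
$$r_n=(H-E_n)\phi_n=(1-\Pi)(W*\rho-\tfrac12x^2)\phi_n,$$
giving $\|r_n\|=O^*(\varepsilon^{-2}\eta^2)$ for $n\le2N$.

*Second, the linearized evolution.* Call the indices $n\ge0$ with $|n-m|<q/2$ the *window* of $m$. For $m\in S$ and $j\ne0$, with $m+j$ in that window, define the diagonal matrix $\Omega_{mj}=E_{m+j}-E_m$ and
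$$T_{mj,m'j'}=p_{m'}\big\langle\phi_{m+j},\big(W*(\phi_{m'}\phi_{m'+j'})\big)\phi_m\big\rangle,\qquad\mathcal L=\begin{pmatrix}\Omega+T&T\\-T&-\Omega-T\end{pmatrix}.$$
The real matrix $\mathcal L$ acts on pairs $(\alpha,\beta)$. We claim that

$$\|e^{-iz\mathcal L}\|=O^*(Z)\qquad\text{for }0\le z\le Z.\tag{10}$$

Let $(d_k)_{mj}=\langle\phi_{m+j},x^k\phi_m\rangle$, $b_k=(d_k,-d_k)$ and $c_k=(pd_k,pd_k)$, where $p$ multiplies each entry by $p_m$. Expanding $W$ and using orthogonality gives
$$\mathcal L=\mathrm{diag}(\Omega,-\Omega)-b_1c_1^{\mathsf T}-\tfrac32\varepsilon^2b_2c_2^{\mathsf T}+\varepsilon^2(b_1c_3^{\mathsf T}+b_3c_1^{\mathsf T})+O^*(\varepsilon^4),$$
$$\Omega_{mj}=j-\tfrac34j\varepsilon^2\big(\tfrac12+2\bar h+m+\tfrac j2\big)+O^*(\varepsilon^4).$$

Let *sector* $j$ consist of the coordinates $\alpha_{m,j}$ and $\beta_{m,-j}$. At $\varepsilon=0$, the vectors $b_1$ and $c_1$ lie in sectors $\pm1$, and their parts there satisfy $c_\pm^{\mathsf T}b_\pm=\pm\frac12$. Thus, at $\varepsilon=0$, $\mathcal L$ is nilpotent on the span of $b_+$ and $b_-$. It acts as the number $j$ on those vectors of sector $j$ that $c_1^{\mathsf T}$ annihilates. The corresponding spectral projectors $Q_j$ are coordinate projectors for $|j|\ge2$, while $Q_1=1-2b_+c_+^{\mathsf T}$ within sector 1. Exchanging $\alpha$ and $\beta$ reverses the sign of $\mathcal L$, so negative $j$ need no separate treatment.

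The unperturbed resolvent is $O^*(1)$ on circles of radius $\frac12$ about the integers. Degenerate perturbation theory [16] then shows that the part of $\mathcal L$ near $j\ge1$ is similar, through a transformation with condition number $O^*(1)$, to
$$j-\tfrac34j\varepsilon^2\big[\tfrac12+2\bar h+D_j+O^*(\varepsilon^2)\big],$$
$$D_1=Q_1\Lambda_1Q_1,\qquad D_2=\Lambda_2+b_2c_2^{\mathsf T},\qquad D_j=\Lambda_j\quad(j\ge3).$$
Here $\Lambda_j$ is diagonal, with entry $m+j/2$ on $\alpha_{m,j}$ and $m-j/2$ on $\beta_{m,-j}$. The matrix $D_1$ acts on the range of $Q_1$. The vectors $b_2,c_2$ are evaluated at $\varepsilon=0$ and restricted to sector 2. All terms containing $b_1$ or $c_1$ have dropped out, because $Q_jb_1=0$ and $c_1^{\mathsf T}Q_j=0$ at $\varepsilon=0$.

Inserting the oscillator matrix elements, the eigenvalues of $D_1$ and $D_2$ are the zeros of
$$c_+^{\mathsf T}(\nu-\Lambda_1)^{-1}b_+=\tfrac12(\nu+\tfrac12)F_1(\nu),\qquad1-c_2^{\mathsf T}(\nu-\Lambda_2)^{-1}b_2=\tfrac12\big(3-F_2(\nu)\big).$$
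The extra zero $\nu=-\frac12$ occurs only if $0\notin S$, and it is then at distance at least 1 from the others. The entries of $\Lambda_j$ are at least 1 apart, since $j<q/2$.

Each $D_j$ thus has at most $2M$ eigenvalues, which are real, simple and at least $1/N$ apart. By Lagrange interpolation its spectral projectors are $O^*(1)$. After the $O^*(\varepsilon^2)$ correction, a disc of radius $1/(3N)$ about each eigenvalue still holds exactly one eigenvalue, with projector $O^*(1)$. Because $\mathcal L$ is real, that eigenvalue is real. On all these blocks $e^{-iz\mathcal L}$ is $O^*(1)$ for every $z$. In the parity-preserving case only even $j$ occur, and (10) follows without reference to $F_1$.

In the general case there remains a two-dimensional block near zero. Its eigenvalues are $\pm\lambda$, so $\mathcal L^2=\lambda^2$ on it. Translation invariance makes $\lambda$ small. Differentiating the definition of $r_m$ gives
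$$(H-E_m)\phi_m'+(W*\rho')\phi_m=r_m'.$$
Project this onto the window, integrating by parts on the right. We have $\langle\phi_m,\phi_m'\rangle=0$, and the part of $\phi_m'$ outside the window is $O^*(\eta/\mu)$. Hence the vector $\xi_0$ with $\alpha_{mj}=\beta_{mj}=\langle\phi_{m+j},\phi_m'\rangle$ satisfies $\|\mathcal L\xi_0\|=O^*(\varepsilon^{-3}\eta)$, while $\|\xi_0\|\ge\frac12$.

On the other blocks $\mathcal L^{-1}=O^*(1)$, so the component of $\xi_0$ in the zero block has norm at least $\frac14$. Applying $\mathcal L^2$ to it gives $|\lambda|^2=O^*(\varepsilon^{-3}\eta)$, and so $|\lambda|Z\le1$. On this block $e^{-iz\mathcal L}=\cos\lambda z-i\mathcal L\lambda^{-1}\sin\lambda z=O^*(Z)$. This proves (10).

*Third, the full evolution.* Write $u=\sum_m\sqrt{p_m}e^{i\theta_m}\psi_m$, where each $\psi_m=e^{-iE_mz}(\phi_m+w_m)$ solves the linear Schrödinger equation with the actual potential $W*|u|^2$. Assign the input error to the strongest component, so that $\|w_m(0)\|\le\sqrt M\eta^2$. With $\delta V=W*(|u|^2-\rho)$, we have exactly

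$$i\partial_zw_m=(H-E_m)w_m+r_m+\delta V(\phi_m+w_m).\tag{11}$$

Suppose that $\max_m\|w_m\|\le\eta$ up to some distance $z_1\le Z$. By (9), the speckle terms $\phi_m\phi_{m'}$ with $m\ne m'$ contribute $O^*(\varepsilon^{-2}\eta^2)$ to $\|\delta V\|_\infty$. The rest of $\delta V$ has the form $W*f$ with $\|f\|_1=O^*(\eta)$. Hence $\delta Vw_m$ is $O^*(\varepsilon^{-2}\eta^2)$, and by (9) so is the part of $\delta V\phi_m$ outside the window of $m$.

Let $\zeta_m$ be the part of $w_m$ outside that window. It includes all radiation. The self-adjoint operator $H$ couples the window to its complement only through the residuals $r_n$. Equation (11) therefore gives
$$\|\zeta_m\|=O^*(\varepsilon^{-2}\eta^2Z).$$

Put $\alpha_{mj}=\langle\phi_{m+j},w_m\rangle$. Conservation of $\|\psi_m\|$ gives $\mathrm{Re}\,\alpha_{m0}=O^*(\eta^2)$. The product of the window part of $w_m$ with $\phi_{m'}$, for $m'\ne m$, involves indices more than $q/2$ apart. By (9) it contributes $O^*(\varepsilon^{-2}\eta^2)$ to $\delta V$, as do the terms quadratic in $w$. Consequently, in the supremum norm,
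$$\delta V=\sum_m\sum_{j\ne0}p_m(\alpha_{mj}+\bar\alpha_{mj})\,W*(\phi_m\phi_{m+j})+O^*(\varepsilon^{-4}\eta^2Z).$$
Projecting Eq. (11) onto the windows shows that $\xi=(\alpha,\bar\alpha)$, with $j\neq0$, obeys
$$i\xi_z=\mathcal L\xi+O^*(\varepsilon^{-4}\eta^2Z).$$

Duhamel's formula and (10) give $\|\xi\|=O^*(\varepsilon^{-4}\eta^2Z^3)$, and hence $\|\delta V\|_\infty=O^*(\varepsilon^{-6}\eta^2Z^3)$. Integrating Eq. (11) once more,
$$\|w_m\|=O^*(\varepsilon^{-6}\eta^2Z^4)=O^*(\varepsilon^2\eta)<\eta/\sqrt M .$$
This is strictly better than what we supposed, so by continuity it holds up to $z=Z$. Summing over $m$ proves (IV).

We illustrate these results with three examples. The first is the beam of [3] with equal powers in modes 0 and 2. Equation (4) gives $P_4\simeq3s^2$, which is $27z^2/(16\sigma^4)$ in the units of that paper. At the values $\sigma=20$ and $z=3$ quoted there, this is about $10^{-4}$, too small to see. Over distances of order $\sigma^2$, however, the mean profile changes by an amount that does not vanish as $\sigma\to\infty$.

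Two modes separated by $q\ge5$, with powers $p$ and $p'$, do satisfy the selection rule. Their roots of $F_1$ are $\nu=\min S+pq\pm\sqrt{1/4-pp'q^2}$, where $p$ belongs to the lower mode. A parity-breaking instability therefore appears when $4pp'q^2>1$. A similar threshold in the power of the higher mode was found numerically for vector solitons with an exponential response [9].

The second example has any number of modes and arbitrary powers. Take an even $q\ge40$ and
$$S=\{q,4q,16q,\dots,4^{M-1}q\},\qquad N=4^{M-1}q.$$
We have $F_2(0)=0$, and $F_2\to+\infty$ as $\nu\uparrow m-1$ or $\nu\downarrow m+1$. For $m\in S$ and $\frac52m\le\nu\le\frac52m+1$, every index is at distance at least $\frac32m-1$ from $\nu$. Since $m\ge40$,
$$F_2(\nu)\le\frac{(\frac52m+2)^2}{(\frac32m-1)^2-1}<3 .$$
So there is a root on each side of every $m$. This accounts for all $2M$ roots, and they are at least 1 apart. Statement (IV) thus applies to even inputs, whatever the powers.

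Choose the largest even $q$ with $N\le\varepsilon^{-\delta}$, where $\delta=1/A$. For small $\varepsilon$, Eq. (7) gives

$$\|u(z)-u_\theta(z)\|\le\exp(-\varepsilon^{-\delta})\qquad\text{for }\ 0\le z\le\exp(\varepsilon^{-\delta}).$$

**The beam is speckled in every frame, yet its coherence function is stationary over an exponentially long distance.** With equal powers, that function has $M$ equal eigenvalues, so the beam can be made as incoherent as desired.

The third example needs no parity. Keep the same $S$, select one index $m_0$, and take $p_m\le p_{m_0}/[8(m-m_0)^2]$ for all the others. For $|t|\le\frac14$ we have $g_D(t)>1/(8D^2)$, while $g_D(\pm\frac12)=0$. Each weak mode therefore supplies two real roots of $F_1$, at least $\frac12$ apart, and these are all the roots. The same exponential lifetime now holds against every input error allowed in (IV). By (6), a dominant mode cannot be avoided here. Since (IV) holds frame by frame, the index $m_0$ may itself be random. This gives strongly incoherent solitons with fluctuating modal powers and no symmetry requirement.

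In conclusion, random-phase solitons survive in the full instantaneous nonlocal equation over exponentially long distances. Constant transverse momentum is not enough: modes two apart must also be absent, and the roots of Eqs. (5) govern stability. These results are for one transverse dimension and a Gaussian response. Statement (IV) is asymptotic and its exponents are not optimized. It goes beyond the scale $\sigma^2$ only for $q>80$, and it requires an accurately prepared input. We have not decided stability for spacings 3 and 4, nor whether any such beam is stationary for all $z$.

**References**

[1] M. Mitchell, Z. Chen, M. Shih, and M. Segev, Phys. Rev. Lett. **77**, 490 (1996).

[2] M. Mitchell, M. Segev, T. H. Coskun, and D. N. Christodoulides, Phys. Rev. Lett. **79**, 4990 (1997).

[3] O. Cohen, H. Buljan, T. Schwartz, J. W. Fleischer, and M. Segev, arXiv:nlin/0410031; Phys. Rev. E **73**, 015601 (2006).

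[4] C. Rotschild, T. Schwartz, O. Cohen, and M. Segev, Nature Photonics **2**, 371 (2008).

[5] A. W. Snyder and D. J. Mitchell, Science **276**, 1538 (1997).

[6] A. Picozzi and J. Garnier, Phys. Rev. Lett. **107**, 233901 (2011).

[7] I. Kaminer, C. Rotschild, O. Manela, and M. Segev, Opt. Lett. **32**, 3209 (2007).

[8] S. Ouyang, Q. Guo, and W. Hu, arXiv:physics/0609163.

[9] Y. V. Kartashov, L. Torner, V. A. Vysloukh, and D. Mihalache, arXiv:physics/0603018; Z. Xu, Y. V. Kartashov, and L. Torner, arXiv:nlin/0604041.

[10] A. Athanassoulis, T. Paul, F. Pezzotti, and M. Pulvirenti, arXiv:1010.4889; P. Cao and R. Carles, arXiv:1101.4851.

[11] E. Faou and B. Grébert, Anal. PDE **6**, 1243 (2013).

[12] P. Germain, Z. Hani, and L. Thomann, J. Math. Pures Appl. **105**, 131 (2016).

[13] O. Penrose, Phys. Fluids **3**, 258 (1960).

[14] K. E. Cahill and R. J. Glauber, Phys. Rev. **177**, 1857 (1969); M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions*, Sec. 22.14.

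[15] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[16] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. II.
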